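\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\begin{document}

\title{Spinodal decomposition in uniform shear flow at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the late stage of phase separation of a sheared binary mixture in the one-loop Ginzburg-Landau theory, with thermal noise included. The analysis is rigorous, uses no scaling ansatz, and covers every dimension $d\ge2$, every shear rate and every temperature $T>0$. At and above a critical temperature $T_c$ the system becomes stationary. Below $T_c$ a peak of weight $1-T/T_c$ grows in the structure factor, with exponents $\alpha_x=5/4$ along the flow and $1/4$ in the other directions. The $t^{-3/2}$ decay of the excess viscosity found at $T=0$ fails at every $0<T<T_c$. The excess viscosity tends instead to a positive plateau, and its distance from the plateau is, on time average, of exact order $(\ln t/t)^{1/2}$.
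\end{abstract}
\maketitle

A binary mixture quenched into its coexistence region orders through the growth of a characteristic length $R(t)\sim t^\alpha$ \cite{B94}. A uniform shear flow makes the growth anisotropic and gives the mixture an excess viscosity $\Delta\eta$ \cite{On97}. Theories of the late stage usually discard thermal noise, because temperature is expected to be irrelevant below the critical point. Under shear this step is hard to check, since the flow does work on the system and the free energy need not decrease. In this letter we keep the noise in the one-loop theory of Corberi, Gonnella and Lamura \cite{CGL} and derive its late-time behavior from the initial value problem. We prove that their growth exponents hold throughout the ordered phase, and that their law for the viscosity is replaced by a much slower one as soon as $T>0$.

In suitable units the concentration field $\varphi$ has the free energy
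\begin{equation}
{\cal F}=\int d^dx\left\{-\tfrac12\varphi^2+\tfrac14\varphi^4+\tfrac12|\nabla\varphi|^2\right\}
\end{equation}
and evolves according to
\begin{equation}
\partial_t\varphi+\gamma y\,\partial_x\varphi=\tfrac12\nabla^2\frac{\delta{\cal F}}{\delta\varphi}+\eta .
\end{equation}
Here $\gamma>0$ is the shear rate and $\eta$ is a gaussian noise with covariance $-T\nabla^2\delta(\vec r-\vec r\,')\delta(t-t')$. The one-loop approximation replaces $\varphi^3$ by $\langle\varphi^2\rangle\varphi$. It is the $n\to\infty$ limit of the model with $n$ components.

We first recall what is known. From a numerical solution at $T=0$ and a scaling ansatz, Ref.~\cite{CGL} obtained $R_x\sim\gamma t^{5/4}$, $R_y\sim t^{1/4}$ and $\Delta\eta\sim\gamma^{-2}t^{-3/2}$, with amplitudes oscillating in $\ln t$. Rapapa and Bray \cite{RB} made the ansatz $1-\langle\varphi^2\rangle\sim(\ln t/t)^{1/2}$ at $T=0$ and showed it to be self-consistent. They found the lengths $\gamma(t^5/\ln t)^{1/4}$ and $(t/\ln t)^{1/4}$, and $\Delta\eta\sim\gamma^{-2}(\ln t/t^3)^{1/2}$. The later numerical solutions of the one-loop and Bray-Humayun equations \cite{CGL2,LGC} are also at $T=0$. For $T>0$ the large-$n$ model has been solved without shear, where ordering is a condensation in momentum space \cite{CRZ,CCZ}, and with shear for a nonconserved field \cite{CGLZ}. Stationary sheared states have been studied as well. Their fluctuations contribute to the viscosity \cite{On97,OK}, and the flow shifts the critical temperature and permits order in $d=2$ \cite{GP,NMS}. We know of no solution of the quench with conservation, shear and noise all present.

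The structure factor obeys \cite{CGL}
\begin{equation}
(\partial_t-\gamma k_x\partial_{k_y})C=k^2[a(t)-k^2]C+k^2T
\label{eq}
\end{equation}
for $|\vec k|<q$, where $q$ is a cutoff. With $\int_k=\int_{|\vec k|<q}d\vec k/(2\pi)^d$ and $S=\int_kC$, one has
\begin{equation}
a=1-S,\qquad \Delta\eta=-\gamma^{-1}\int_kk_xk_yC .
\end{equation}
The initial state is disordered, $C(\vec k,0)=\Delta\ge0$. The flow carries modes across the cutoff, and we let them enter with the equipartition value $C=T/q^2$ \cite{note}. Let $C_0$ be the stationary solution of Eq.~(\ref{eq}) with $a$ frozen at zero. It is proportional to $T$ and, as shown below, integrable. We define $T_c$ by $\int_kC_0=T/T_c$, and set
\[
m=\max(0,1-T/T_c),\qquad g(t)=(\ln t/t)^{1/2}.
\]
We write $X\lesssim Y$ for $X\le cY$, with $c>0$ depending only on $d,\gamma,q,\Delta,T$, and $X\asymp Y$ if this holds in both directions.

Our results, for any $d\ge2$ and $T>0$, are the following.

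(i) If $T\ge T_c$, then $C$ converges in $L^1$ to a stationary solution that does not depend on $\Delta$.

(ii) If $T<T_c$, then for all large $t$
\begin{equation}
-\frac ct\le a(t)\le c\,g(t),\qquad \frac1t\int_0^ta\asymp g(t).
\label{resa}
\end{equation}

(iii) If $T<T_c$, then $C=C_0+C_c+o(1)$ in $L^1$. The condensate $C_c\ge0$ has weight $\int_kC_c\to m$ and is supported where
\begin{equation}
k^2+(\gamma t\,k_x)^2\asymp g(t).
\label{shell}
\end{equation}
The second moments of $C$ are dominated by $C_0$, so we define the domain sizes as inverse half-widths, by $\int_k\ind_{|k_i|<1/R_i}\,C=m/2$. With $V_x=1+\gamma t$ and $V_i=1$ for $i\ne x$, for all large $t$
\begin{equation}
V_i\,(t/\ln t)^{1/4}\lesssim R_i(t)\lesssim V_i\,(t\ln t)^{1/4}.
\label{resR}
\end{equation}

(iv) If $T<T_c$, there are constants $\Delta\eta_\infty>0$ and $\chi>0$, both proportional to $T$ and given in Eq.~(\ref{chi}), such that
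\begin{equation}
\Delta\eta(t)=\Delta\eta_\infty+\chi\,a(t)+o(g(t)).
\label{reseta}
\end{equation}

The derivation starts from the integral form of Eq.~(\ref{eq}) \cite{RB,CGL2}. A mode that has wave vector $\vec k$ at time $t$ had, a time $s$ earlier, the squared wave number
\[
P(s)=|\vec k+\gamma k_xs\,\vec e_y|^2 .
\]
Let $\tau(\vec k)$ be the positive root of $P(\tau)=q^2$. We call a pair $(\vec k,\sigma)$ with $\sigma\le\tau$ a \emph{history} of age $\sigma$, and associate with it
\begin{gather*}
A=\int_0^\sigma a(t-s)P(s)\,ds,\qquad Q=\int_0^\sigma P(s)^2ds,\\
G=A-Q,\qquad \rho=\max_{0\le s\le\sigma}P(s),\qquad E=e^{-\rho^2\sigma/18}.
\end{gather*}
Integration along the path of the mode gives
\begin{gather}
C(\vec k,t)=\M[e^G\ind_{\sigma<t}]+\Delta\,\ind_{t\le\tau}\,e^G\big|_{\sigma=t},
\label{sol}\\
\M[F]=T\int_0^\tau P(\sigma)F(\vec k,\sigma)\,d\sigma+\frac T{q^2}F(\vec k,\tau).
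\nonumber
\end{gather}
Thus a history is born from the noise, at the cutoff, or from the initial state, and $C_0=\M[e^{-Q}]$. Inserting (\ref{sol}) in $a=1-S$ gives a Volterra equation with a unique local solution. The solution is global, because $C\ge0$ implies $a\le1$ and $G\le\sigma/4$.

We need two inequalities for the quadratic polynomial $P$. Let $x_0,x_1,x_2$ be the coefficients of $P(\sigma z)$ in the orthonormal Legendre basis on $0\le z\le1$. Then $\int_0^\sigma P=\sigma x_0$, $Q=\sigma\sum x_j^2$, and $P(0),P(\sigma)=x_0\mp\sqrt3x_1+\sqrt5x_2$. It follows that
\begin{equation}
\rho^2\sigma\le9Q,\qquad P(0)\int_0^\sigma P\le2Q .
\label{poly}
\end{equation}
The first is the Schwarz inequality, since the convex function $P$ is largest at an endpoint. In the second, the difference of the two sides is $2\sigma[(x_1+\sqrt3x_0/4)^2+(x_2-\sqrt5x_0/4)^2]$.

Because $\rho\asymp k^2+\gamma^2\sigma^2k_x^2$, the region $\rho\le r$ has volume $\lesssim r^{d/2}/(1+\sigma)$. For $d\ge2$ and fixed $j\ge0$ this gives
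\begin{equation}
\int_k\rho^jE\,\ind_{\sigma\le\tau}\lesssim(1+\sigma)^{-(3+j)/2}.
\label{vol}
\end{equation}
Let $\Sigma[F]=\int_k(\M[F]+\Delta\ind_{t\le\tau}F|_{\sigma=t})$ denote the sum over histories. The noise weight is at most $T\rho$, and histories born at the cutoff have $\rho=q^2$. Hence
\begin{equation}
\Sigma[\rho^jE\,\ind_{\sigma>s}]\lesssim(1+s)^{-1-j/2}.
\label{tail}
\end{equation}
Since $e^{-Q}\le E$, the function $C_0$ is integrable and $0<T_c<\infty$. The linear response of $\int_kC_0$ to $a$ has the kernel
\begin{equation}
J(s)=\int_kP(s)\,\M[e^{-Q}\ind_{\sigma>s}]\lesssim(1+s)^{-3/2}.
\label{J}
\end{equation}
Taking the earlier wave vector as integration variable gives $J(s)=\int_kk^2C_0\Pi_s$. Here $\Pi_s=\exp(-\int k^4)$ along the forward path of duration $s$, and $\Pi_s=0$ once this path has crossed the cutoff. So $J$ is continuous and nonincreasing.

We now construct a Lyapunov function to replace the free energy \cite{note2}. For a constant $a_*\le0$, let $C_*=\M[\exp(a_*\int_0^\sigma P-Q)]$. The quantity $a_*+\int_kC_*$ increases continuously from $-\infty$ to $T/T_c$, so it equals $1-m$ for exactly one $a_*$, which vanishes if $T\le T_c$. With this choice $u=C-C_*$ and $b=a-a_*$ satisfy $b+\int_ku=m$ and
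\begin{equation}
(\partial_t-\gamma k_x\partial_{k_y})u=-k^2(k^2-a_*)u+b\,k^2C,
\label{u}
\end{equation}
with $u=0$ on entering modes. Writing $f^\pm=\max(\pm f,0)$, define
\[
N=b^-+\int_ku^-=b^++\int_ku^+-m .
\]
We use the first expression when $b\ge0$ and the second when $b\le0$. Advection can only remove $u^\pm$ through the cutoff, and $C\ge u^+$. Therefore, for almost every $t$,
\begin{equation}
-\dot N\ge
\begin{cases}
\int_kk^4u^-, & b\ge0,\\[2pt]
\int_k(k^4+|b|k^2)u^+, & b\le0.
\end{cases}
\label{N}
\end{equation}
In particular $N$ does not increase, and $a$ and $S$ are bounded.

This already yields (i). Let $m=0$ and suppose that $N$ has a positive limit. When $b\ge0$, the function $u^-$ has weight $N$ and lies below the integrable function $C_*$. It cannot concentrate at $\vec k=0$, so $-\dot N\ge c>0$. The total time with $b\ge0$ is thus finite. Then $A\le q^2\int_0^\infty b^+<\infty$, and $u^+\le C\lesssim C_0+\Delta$. The same argument applied to $u^+$ shows that the total time with $b\le0$ is also finite, which is absurd. Hence $|b|+\int_k|u|=2N\to0$.

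From now on $T<T_c$, so that $b=a$ and $u=C-C_0$. The noise seeds all modes at all times, and this limits the time integrals of $a$. For large $\sigma\le t$, keep in (\ref{sol}) only the histories born from the noise with age in $[\sigma-1,\sigma]$, with $|k_x|<\sigma^{-2}$ and $|k^2-g(\sigma)|<1/\sigma$. They have $P=g(\sigma)+O(1/\sigma)$ throughout, and
\[
G=g(\sigma)\int_{t-\sigma}^ta-\ln\sigma+O(1).
\]
Their volume and noise weight are at least negative powers of $\sigma$, while $S$ is bounded. So there are constants $c_1,\sigma_0$ such that
\begin{equation}
\int_Ia\le c_1\sigma g(\sigma)
\label{holder}
\end{equation}
for all $\sigma\ge\sigma_0$ and every time interval $I$ of length at most $\sigma$.

Each set $\{s:P(s)>y\}$ consists of at most two intervals. Integrating (\ref{holder}) over $0<y<\rho$ gives $A\le2c_1\rho\sigma g(\sigma)$. Put $c_2=36c_1$, and call a history \emph{active} if $\sigma\ge\sigma_0$ and $\rho\le c_2g(\sigma)$. By (\ref{poly}),
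\begin{equation}
e^G\lesssim E\quad\text{unless the history is active.}
\label{inactive}
\end{equation}
We enlarge $\sigma_0$ so that active histories have $\rho<q^2/4$.

Next we show that the peak of $C$ cannot be too narrow. Let $\Lambda(t)=tg(t)+\int_0^ta^-$, and displace an active history by $\vec k\to\vec k+h\vec e_i$, with $|h|\le h_i=1/(V_i\sqrt\Lambda)$. Its earlier wave vectors move by $h\vec v(s)$, where $|\vec v|\le V_i$. For large $t$ the displaced history stays below the cutoff and has $\rho\sigma\lesssim\Lambda$. Thus
\[
\partial_h^2G\ge-V_i^2\Big(2\int_0^ta^-+12\rho\sigma\Big)\ge-c/h_i^2,
\]
and $G(h)+G(-h)\ge2G(0)-c$. The geometric mean of the values of $P(\sigma)$ at $\pm h$ is at least $|P(\sigma)-h^2v(\sigma)^2|$, and the average of this over $0<h<h_i$ is at least $P(\sigma)/2$. By the inequality between arithmetic and geometric means, both $F=e^G$ and $F=P(\sigma)e^G$ satisfy
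\[
F(\vec k)\lesssim\frac1{h_i}\int_{-h_i}^{h_i}F(\vec k+h\vec e_i)\,dh .
\]
We sum this over the active histories with $|k_i|<K$ and use the bound on $S$. The other histories contribute to $C$ at most $c(\M[E]+\Delta)$, a fixed integrable function. We obtain
\begin{equation}
\int_k\ind_{|k_i|<K}\,C\le cKV_i\sqrt\Lambda+\omega(K),
\label{slab}
\end{equation}
where $\omega$ does not depend on $t$ and $\omega(K)\to0$ as $K\to0$.

Negative values of $a$ can now be controlled. When $a\le0$ we have $\int_ku^+\ge m$. Equation (\ref{slab}), with $i=y$ and $K$ a small multiple of $\Lambda^{-1/2}$, then gives $\int_kk^2u^+\gtrsim1/\Lambda$. So $-\dot N\gtrsim a^-/\Lambda$ by (\ref{N}). As $\Lambda\lesssim t$, the integral $\int^\infty a^-dt/t$ converges, which implies $\Lambda=o(t)$. Consequently
\[
\int_t^{3t}a^-\lesssim\Lambda(3t)N(t)=o(t)\,N(t).
\]
Where $u<0$ we have $C\le C_0$ and $u^-\le C_0$. Integrating (\ref{u}) from $t$ to $t'\in[2t,3t]$ and using (\ref{tail}) and (\ref{J}), we find
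\[
N(t')\le a^-(t')+\frac ct+\int_t^{t'}J(t'-s)\,a^-(s)\,ds .
\]
The average over $t'$ gives $N(3t)\le c/t+o(1)N(t)$. Hence $tN(t)$ is bounded, and
\begin{equation}
a^-(t)\le N(t)\lesssim1/t .
\label{neg}
\end{equation}

The main difficulty is the upper bound on $a$, because (\ref{holder}) still allows recurrent bursts in which the condensate returns to large wave numbers. We exclude them by a maximum principle. Let $L$ be large, $\ell=\ln L$ and $\epsilon=2c_2g(L)$, so that $\epsilon^2L\asymp\ell$. We claim that there is a number $\theta_2<1$ such that, for all large $L$ and all $t>3L$,
\begin{equation}
|a|\le\epsilon\ \text{on}\ [t-3L,t]\quad\Longrightarrow\quad a(t)\le\theta_2\epsilon .
\label{max}
\end{equation}

The proof rests on a property of the most amplified history. Fix $\sigma$, suppose that $|a|\le\epsilon$ during the last $\sigma$ units of time, and let $W\ge0$ be the maximum of $G$ over $\vec k\in\mathbb R^d$. Then there is a universal $\theta\in(\frac12,1)$ such that
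\begin{equation}
k^2\ge\theta\epsilon\quad\Longrightarrow\quad G\le\theta W .
\label{gap}
\end{equation}
To see this, rescale to $\epsilon=\sigma=1$ and suppose that (\ref{gap}) fails along a sequence $\theta\to1$. Then $G>0$, so $\rho\le9$ by (\ref{poly}). Along a subsequence $P$ converges uniformly, to a limit with $P(0)\ge1$, and $a$ converges weakly. Optimizing over multiples of $\vec k$ gives $W\ge A^2/4Q$. In the limit $A-Q\ge A^2/4Q$, that is $A=2Q$. By (\ref{poly}),
\[
2Q=A\le\int_0^1P\le P(0)\int_0^1P\le2Q .
\]
Hence $P(0)=1$ and $a=1$ almost everywhere, so $G=\frac14-\int_0^1(P-\frac12)^2$. Comparison with the history $k_x=0$, $k^2=\frac12$ gives $G\ge\frac14$. This forces $P\equiv\frac12$, which contradicts $P(0)=1$ and proves (\ref{gap}). We fix $\theta<\theta_1<\theta_2<1$.

Assume now the hypothesis of (\ref{max}) and consider times in $[t-2L,t]$. All error terms below are uniform in $t$ as $L\to\infty$. Call a history \emph{old} if $\sigma>\epsilon^{-2}$. Let $C_{\rm old}$ be the contribution of old histories to (\ref{sol}), and $Z=\int_kC_{\rm old}$. For the other histories $|A|\le\epsilon\rho\sigma$, so $e^{|A|-Q}\lesssim E$ and
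\[
|e^G-(1+A)e^{-Q}|\lesssim\epsilon^2\rho^2\sigma^2E .
\]
By (\ref{vol}) these errors add up to $O(\epsilon^2\ell)$. Let $\tilde a$ equal $a$ after the time $t-3L$ and zero before it, and let $\tilde A$ be $A$ computed with $\tilde a$. Extending the sum of $(1+\tilde A)e^{-Q}$ to all ages costs $O(\epsilon^2)$, again by (\ref{vol}). Thus, in $L^1$,
\begin{equation}
C=C_0+\M[\tilde Ae^{-Q}]+C_{\rm old}+O(\epsilon^2\ell).
\label{dec}
\end{equation}
Integration over $\vec k$ gives
\begin{equation}
\tilde a+J*\tilde a=m-Z+O(\epsilon^2\ell),
\label{volt}
\end{equation}
where $*$ is convolution in time.

Histories become old at a rate $O(\epsilon^4)$, by (\ref{vol}) with $j=1$. The flux of old histories through the cutoff is exponentially small, by (\ref{inactive}). Therefore
\begin{equation}
\dot Z=\int_kk^2(a-k^2)C_{\rm old}+O(\epsilon^4).
\label{Z}
\end{equation}
We single out two classes of old histories. The first has $\sigma\le L$ and $\rho\le18\epsilon$. The second has $\sigma>L$ and $\rho\le\epsilon/2$. Any other old history has $e^G\lesssim E$, by (\ref{poly}) if $\sigma\le L$ and by (\ref{inactive}) if $\sigma>L$. By (\ref{tail}) these others contribute $O(\epsilon^4)$ to (\ref{Z}). Since $Z$ is bounded, it follows that $|\dot Z|\lesssim\epsilon^2$.

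To invert (\ref{volt}) we use the Paley-Wiener theorem \cite{GLS}: if $J\in L^1(0,\infty)$ and its Laplace transform satisfies $1+\hat J(z)\ne0$ for ${\rm Re}\,z\ge0$, then the solution ${\cal R}$ of ${\cal R}+J*{\cal R}=J$ is integrable. The condition holds at $z=0$ because $J\ge0$. It holds elsewhere because
\[
z[1+\hat J(z)]=z+\int_0^\infty(1-e^{-zs})\,[-dJ(s)]
\]
has positive real part, $-dJ$ being a nonzero positive measure without atoms. Now $Y=\tilde a+J*\tilde a$ is $O(\epsilon)$ at all times up to $t$, and $\tilde a=Y-{\cal R}*Y$. Within $[t-2L,t]$ the function $Y$ changes by $O(\epsilon^{3/2})$ over a time $\epsilon^{-1/2}$, and the integral of $|{\cal R}|$ beyond that time tends to zero. Hence
\begin{equation}
[1+\hat J(0)]\,a=m-Z+o(\epsilon)\quad\text{on }[t-L,t].
\label{slow}
\end{equation}

It remains to show that $Z$ can hardly decrease while $a\ge\theta_1\epsilon$. The second class then contributes positively to (\ref{Z}). In the first class all histories are born from the noise, and we fix their age $\sigma$. Negative contributions require $k^2>a$, and so $G\le\theta W$ by (\ref{gap}). They come from a volume $\lesssim\epsilon^{d/2}/\sigma$, in which $P(\sigma)k^2|a-k^2|\lesssim\epsilon^3$.

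For a positive contribution, take a maximizer of $G$ (take $\vec k=0$ if $W=0$). It has $\rho\le9\epsilon$ and, by (\ref{gap}), $k^2<\theta\epsilon$. Surround it by the box $|\delta k_x|\le\sqrt\epsilon/(\ell\sigma)$, $|\delta k_i|\le\sqrt\epsilon/\ell$ for $i\ne x$. In this box $P$ changes by $O(\epsilon/\ell)$. The box thus lies in the first class, and in it $G\ge W-c$ and $a-k^2\gtrsim\epsilon$. On at least half of it both $|k_y|$ and $|k_y+\gamma\sigma k_x|$ exceed $\sqrt\epsilon/4\ell$, so that $k^2P(\sigma)\gtrsim\epsilon^2/\ell^4$. The net contribution to $\dot Z$ per unit age is therefore at least
\[
\frac{\epsilon^{3+d/2}}\sigma\left[c\,\ell^{-d-4}e^W-c'e^{\theta W}\right]\ge-c''\,\frac{\epsilon^4\ell^{\,p}}\sigma ,
\]
where we minimized over $W$ and $p=(d+4)\theta/(1-\theta)$. Integrating over $\sigma$, we obtain $\dot Z\ge-c\,\epsilon^4\ell^{\,p+1}$ whenever $a\ge\theta_1\epsilon$.

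Suppose that $a(t)>\theta_2\epsilon$. By (\ref{holder}) the mean of $a$ over $[t-L,t]$ is at most $\epsilon/72$. So there is a last time $t'$ in this interval with $a(t')=\theta_1\epsilon$. Between $t'$ and $t$ the weight $Z$ decreases by at most $cL\epsilon^4\ell^{\,p+1}=o(\epsilon)$. Equation (\ref{slow}) then gives $a(t)\le\theta_1\epsilon+o(\epsilon)$, a contradiction. This proves (\ref{max}).

We now iterate the maximum principle. Choose $L_0$ large, put $\epsilon_j=2c_2g(L_0)\theta_2^{\,j}$, and define $L_j\geq L_0$ by $\epsilon_j=2c_2g(L_j)$. Then $L_{j+1}\ge\theta_2^{-2}L_j$. Equation (\ref{eq}) shows that $\dot a$ is bounded below, and $\int_0^ta^+=o(t)$ by (\ref{holder}) and (\ref{neg}). There are thus arbitrarily late intervals $[t_0,t_0+3L_0]$ on which $|a|<\epsilon_0$. By (\ref{neg}) and (\ref{max}), $|a|$ never reaches $\epsilon_0$ after such an interval. The same two equations give, by induction, $|a|\le\epsilon_j$ for $t\ge t_j$, where $t_{j+1}=t_j+3L_j$. Since $t_{j+1}\lesssim L_j$, we conclude that $|a(t)|\lesssim g(t)$.

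The growth laws follow. Write $g=g(t)$ and take $L=\delta t$. If the constant $\delta$ is small, the hypothesis of (\ref{max}) holds for all large $t$, with $\epsilon\asymp g$. Equations (\ref{dec}) and (\ref{slow}) give $C=C_0+C_{\rm old}+o(1)$ and $Z\to m$. Let $C_c$ be the contribution of the old histories with $e^G>t^{1/2}E$. By (\ref{tail}) the other old histories have weight $\lesssim t^{1/2}\epsilon^2\to0$, so $\int_kC_c\to m$. The bound on $|a|$ implies $\int_{t-\sigma}^t|a|\le c_3g\sigma$ for all $\sigma\le t$. Every history in $C_c$ therefore satisfies
\[
\tfrac12g^2t=\tfrac12\ln t<A-\frac{\rho^2\sigma}{18}\le\rho\sigma\Big(c_3g-\frac\rho{18}\Big).
\]
This forces $\rho\lesssim g$ and $\rho\sigma\gtrsim gt$. As $\sigma\le t$, we get $\rho\asymp g$ and $\sigma\asymp t$, which is (\ref{shell}).

Such histories exist because $m>0$, and they have $\frac12g^2t<A\le\rho\int_0^t|a|$. Hence $\int_0^t|a|\gtrsim tg$. Since $\int_0^ta^-\lesssim\ln t$, this completes (ii). The lower bounds in (\ref{resR}) follow from (\ref{shell}). The upper bounds follow from (\ref{slab}), where now $\Lambda\asymp(t\ln t)^{1/2}$. This completes (iii), and shows that $\ln R_i/\ln t$ tends to $5/4$ along the flow and to $1/4$ across it.

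We come finally to the rheology, keeping $L=\delta t$. Old histories have $|k_xk_y|\lesssim\rho/\sigma\lesssim\epsilon^2$, so they contribute only $O(\epsilon^2)$ to $\Delta\eta$. By (\ref{slow}) and $|\dot Z|\lesssim\epsilon^2$, we have $a(t-s)-a(t)=o(\epsilon)$ for $s\le\epsilon^{-1/2}$. With $D=\M[e^{-Q}\int_0^\sigma P]$, the $L^1$ distance between $\M[\tilde Ae^{-Q}]$ and $a(t)D$ is then at most
\[
\int_0^\infty J(s)\,|\tilde a(t-s)-a(t)|\,ds=o(\epsilon).
\]
Inserting this in (\ref{dec}) gives Eq.~(\ref{reseta}), with
\begin{equation}
\Delta\eta_\infty=-\frac1\gamma\int_kk_xk_yC_0,\qquad\chi=-\frac1\gamma\int_kk_xk_yD .
\label{chi}
\end{equation}

Both constants are strictly positive. Along the path of a mode,
\[
\dot C_0=k^4(T/k^2-C_0),\qquad\dot D=k^4(C_0/k^2-D),
\]
starting from $C_0=T/q^2$ and $D=0$ at the cutoff. While $k_xk_y>0$ the mode moves inward and $T/k^2$ increases. On this part of the path $C_0\le T/k^2$ and $C_0$ does not decrease. Then $C_0/k^2$ increases, and so $D\le C_0/k^2$. A mode at such a point $\vec k$ later reaches the mirror point $\vec k^*$, obtained by reversing $k_y$. In between its wave number $k'$ is smaller than $k$. There $T/k'^2>C_0(\vec k)$, so $C_0$ stays above $C_0(\vec k)$, and in turn $C_0/k'^2>D(\vec k)$. Hence $C_0(\vec k^*)>C_0(\vec k)$ and $D(\vec k^*)>D(\vec k)$. Pairing $\vec k$ with $\vec k^*$ in (\ref{chi}) proves (iv).

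Together, (ii) and (iv) give $|\Delta\eta-\Delta\eta_\infty|\lesssim g(t)$ and
\begin{equation}
\frac1t\int_0^t[\Delta\eta(t')-\Delta\eta_\infty]\,dt'\asymp\Big(\frac{\ln t}t\Big)^{1/2}.
\end{equation}
The transient stress is thus not integrable in time, whereas the $t^{-3/2}$ tail at $T=0$ is. The mechanism is simple. The growing domains are almost aligned with the flow and carry little stress. But as long as they coarsen they keep $a$ positive on average. This softens the thermal modes, which are not aligned and respond at first order in $a$.

Rescaling $\vec k$ by $\gamma^{1/4}$ in (\ref{chi}) shows that $\Delta\eta_\infty$ and $\chi$ equal $T\gamma^{(d-4)/4}$ and $T\gamma^{(d-6)/4}$, respectively, times functions of $q\gamma^{-1/4}$. As a rough estimate, which we have not proved, the thermal tail should overtake the tail $\gamma^{-2}g(t)/t$ of Ref.~\cite{RB} at $t\sim1/(\gamma^2\chi)$.

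In summary, we have derived the late-time behavior of the sheared one-loop model with thermal noise, without assuming any form of scaling. The exponents $5/4$ and $1/4$ hold at every $0<T<T_c$ and in every dimension $d\ge2$. The excess viscosity saturates at a positive value, with a time-averaged tail of order $(\ln t/t)^{1/2}$. Equation (\ref{shell}) fixes the logarithm in the position of the peak, while (\ref{resR}) fixes each separate length only within a factor $(\ln t)^{1/2}$. Our bounds allow bounded log-time oscillations of $a/g$ and do not decide whether they persist at $T>0$. If they do, Eq.~(\ref{reseta}) shows that they appear in the slow tail of the viscosity. Whether this tail survives at finite $n$, or with hydrodynamics, remains open.

\begin{thebibliography}{99}

\bibitem{B94} A.J. Bray, Adv. Phys. {\bf 43}, 357 (1994).

\bibitem{On97} A. Onuki, J. Phys.: Condens. Matter {\bf 9}, 6119 (1997).

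\bibitem{CGL} F. Corberi, G. Gonnella, and A. Lamura, Phys. Rev. Lett. {\bf 81}, 3852 (1998).

\bibitem{RB} N.P. Rapapa and A.J. Bray, Phys. Rev. Lett. {\bf 83}, 3856 (1999).

\bibitem{CGL2} F. Corberi, G. Gonnella, and A. Lamura, Phys. Rev. E {\bf 61}, 6621 (2000). For simulations of the scalar model, including $T>0$, see the same authors, Phys. Rev. E {\bf 62}, 8064 (2000).

\bibitem{LGC} A. Lamura, G. Gonnella, and F. Corberi, arXiv:cond-mat/0210156.

\bibitem{CRZ} A. Coniglio and M. Zannetti, Europhys. Lett. {\bf 10}, 575 (1989); A. Coniglio, P. Ruggiero, and M. Zannetti, Phys. Rev. E {\bf 50}, 1046 (1994).

\bibitem{CCZ} C. Castellano, F. Corberi, and M. Zannetti, Phys. Rev. E {\bf 56}, 4973 (1997).

\bibitem{CGLZ} F. Corberi, G. Gonnella, E. Lippiello, and M. Zannetti, J. Phys. A {\bf 36}, 4729 (2003).

\bibitem{OK} A. Onuki and K. Kawasaki, Ann. Phys. (N.Y.) {\bf 121}, 456 (1979).

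\bibitem{GP} G. Gonnella and M. Pellicoro, J. Phys. A {\bf 33}, 7043 (2000).

\bibitem{NMS} H. Nakano, Y. Minami, and S. Sasa, Phys. Rev. Lett. {\bf 126}, 160604 (2021); H. Ikeda and H. Nakano, arXiv:2412.02111.

\bibitem{note} Ref.~\cite{CGL} does not discuss the entering modes. Our proofs hold unchanged for any entering value $\vartheta T/q^2$ with $0\le\vartheta\le1$. The formal solution in Ref.~\cite{CGL2} instead lets $a(t)$ act beyond the cutoff as well. The two prescriptions differ only in the treatment of $|\vec k|>q$, but our proofs are for the one stated in the text.

\bibitem{note2} Similar $L^1$ estimates are used for the Becker-D\"oring equations, where the monomer density plays the role of $a$. See P. Lauren\c{c}ot and S. Mischler, J. Stat. Phys. {\bf 106}, 957 (2002).

\bibitem{GLS} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra Integral and Functional Equations} (Cambridge University Press, 1990), Chap.~2, Theorem 4.1.

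\end{thebibliography}
\end{document}
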